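\documentclass[prd,nofootinbib,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Tightening constraints on a broad dark photon with PEP and TRISTAN data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Decays into dark matter can weaken the LHC di-muon limits on the dark photon mixing parameter, $\epsilon$, by up to two orders of magnitude. We show that the single-photon searches of ASP at PEP and AMY at TRISTAN exclude much of the region opened in this way. We derive a closed-form lower bound on the signal for a resonance of any width. For a dark coupling of order one, we find $\epsilon<(4$--$8)\times10^{-3}$ at masses of 18--26~GeV and $\epsilon<(8$--$18)\times10^{-3}$ at 26--50~GeV (90\% C.L.), taking the signal efficiency to be at least 70\% of the average efficiency of each search. The relaxed di-muon limits for this coupling are $0.04$ or larger. Our bounds are also stronger than those from electroweak precision data and LEP, by up to a factor of about five in $\epsilon$. Combined with the CMS search, they extend to all smaller dark couplings.
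\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

A massive $U(1)$ gauge boson that mixes kinetically with hypercharge~\cite{Okun,Holdom} offers one of the simplest links between the Standard Model (SM) and dark matter. How well this dark photon is constrained depends on how it decays. If only SM channels are open, the resonance searches of BaBar~\cite{BaBar14}, LHCb~\cite{LHCb} and CMS~\cite{CMS} restrict the mixing parameter $\epsilon$ to the level of $10^{-3}$. If it decays invisibly, the BaBar single-photon search~\cite{BaBar17} does equally well, but only for masses below 8~GeV.

Between the $B$ factories and the $Z$ pole there is a recognized gap in sensitivity to an invisible dark photon~\cite{Alonso}. Electroweak precision observables give $\epsilon\lesssim0.02$--$0.03$~\cite{Hook,Curtin,Loizos}, and this is the bound adopted above 10~GeV in recent dark matter studies~\cite{Roy}. Deep-inelastic scattering~\cite{Kribs,Thomas} and LEP single-photon data~\cite{Fox,Ilten} give similar or weaker limits. Felix, Thomas and Wang~\cite{Felix} estimated how much of the CMS limit survives when the resonance is broadened by a coupling $g_\chi$ to dark matter. By matching peak heights in the di-muon spectrum, they obtained bounds of ${\cal O}(10^{-2})$ for $g_\chi=0.05$, and from $0.04$ up to ${\cal O}(10^{-1})$ for $g_\chi=1$.

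The decays that remove the di-muon peak produce missing energy instead. Using $e^+e^-\to\gamma+{\rm invisible}$ to look for them is a well-established idea~\cite{Boehm,Boro,Essig}. The rate falls as $1/s$ and grows as the dark photon mass approaches $\sqrt s$, so for masses of a few tens of GeV the most suitable colliders are those that preceded LEP. Here we use the searches of ASP at $\sqrt s=29$~GeV~\cite{ASP} and AMY at $57.8$~GeV~\cite{AMY}, which were designed to count neutrinos and to look for photinos. These experiments have since been used to constrain neutrino form factors~\cite{Grotch,Tanimoto,Hirsch} and light spinless particles~\cite{Masso}. We know of no earlier application to a dark photon in this mass range. We find that they set the leading laboratory limits on an invisible dark photon between 18 and 50~GeV, and that these limits hardly weaken as $g_\chi$ increases.

Section~\ref{sec:Formalism} sets up the model. The single-photon cross section and its lower bound for a broad resonance are derived in Sec.~\ref{sec:cross-section}. We obtain the limits on $\epsilon$ in Sec.~\ref{sec:Results} and conclude in Sec.~\ref{sec:Conclusion}.

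\section{The Dark Photon Formalism}
\label{sec:Formalism}

We use the model and normalization of Ref.~\cite{Felix},
\begin{align}
\label{eq:L}
{\cal L}\supset&-\frac14F'_{\mu\nu}F'^{\mu\nu}+\frac12m_{A'}^2A'_\mu A'^\mu
+\frac{\epsilon}{2c_W}F'_{\mu\nu}B^{\mu\nu}\nonumber\\
&+g_\chi\bar\chi\gamma^\mu\chi A'_\mu\, ,
\end{align}
where $\chi$ is a Dirac fermion, $c_W=\cos\theta_W$ and $s_W^2=1-c_W^2=0.23129$. The physical dark photon has mass $M$, and $\alpha_D=g_\chi^2/4\pi$. We consider $\epsilon\lesssim0.1$ and compute the production amplitude to first order in $\epsilon$.

For a broad state it is convenient to treat the mixing as an interaction. After integration by parts, it reads $-(\epsilon/c_W)B_\nu j^\nu$, with the identically conserved current $j^\nu=\partial_\mu F'^{\mu\nu}$. The sum over invisible dark states $X$ of total momentum $q$ is therefore transverse,
\begin{align}
\label{eq:rho}
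&\sum_X(2\pi)^4\delta^4(q-p_X)\langle0|j^\mu|X\rangle\langle X|j^\nu|0\rangle\nonumber\\
&\qquad=2\pi s'^2\rho(s')\left(-g^{\mu\nu}+\frac{q^\mu q^\nu}{s'}\right),
\end{align}
where $s'=q^2$ and $\rho\ge0$. A narrow dark photon that always decays invisibly has $\rho=\delta(s'-M^2)$.

The current reaches a SM fermion through $B=c_WA-s_WZ$. Adding photon and $Z$ exchange, and absorbing one factor of $s'$ from Eq.~(\ref{eq:rho}) into each amplitude, gives an effective chiral coupling $\epsilon e\,c_f$ with
\begin{equation}
\label{eq:cf}
c_f=Q_f+\zeta\,\frac{T^3_f-Q_fs_W^2}{c_W^2}\, ,\qquad
\zeta=\frac{s'}{M_Z^2-s'}\, .
\end{equation}
The $Z$ width is negligible for $\sqrt{s'}<53$~GeV, which is all we need. At $s'=M^2$, Eq.~(\ref{eq:cf}) agrees with the mass-basis couplings of Refs.~\cite{Kribs,Felix} to first order in $\epsilon$. Unpolarized electron beams probe
\begin{equation}
\label{eq:C}
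C(s')=\frac{c_{e_L}^2+c_{e_R}^2}{2}=1+0.049\,\zeta+0.106\,\zeta^2\ge1\, .
\end{equation}

The total width is $\Gamma=\Gamma_{\rm SM}+\Gamma_\chi$, where
\begin{align}
\label{eq:widths}
\frac{\Gamma_{\rm SM}}{M}&=\frac{\alpha_{\rm em}\epsilon^2}{3}\sum_fN_C^f\,\frac{c_{f_L}^2+c_{f_R}^2}{2}\, ,\nonumber\\
\frac{\Gamma_\chi}{M}&=\frac{\alpha_D}{3}\,h\!\left(\frac{4m_\chi^2}{M^2}\right),\quad
h(v)=\left(1+\frac v2\right)\sqrt{1-v}\, .
\end{align}
Neglecting the masses of the light SM fermions, the sum equals $6.67+2.49\zeta+3.09\zeta^2$. Hence $\Gamma_{\rm SM}/M<0.024\,\epsilon^2$ for $M\le50$~GeV. We define
\begin{equation}
w=\Gamma/M\, ,\qquad {\cal B}=\Gamma_\chi/\Gamma\, .
\end{equation}
For light $\chi$, the coupling $g_\chi=1$ gives $w=0.027$, while $\alpha_D=0.1$ and $1/2$ give $w=1/30$ and $1/6$.\footnote{For $M=25$~GeV and $g_\chi=0.05$, Eq.~(\ref{eq:widths}) gives $\Gamma_\chi\le1.7$~MeV, whereas Ref.~\cite{Felix} quotes 16~MeV. Our limits cover both values.}

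\section{Cross section of $e^+e^-\to\gamma+{\rm invisible}$}
\label{sec:cross-section}

The photon is radiated from the incoming electron or positron. In the center-of-mass frame we describe it by
\begin{equation}
x=\frac{2E_\gamma}{\sqrt s}\, ,\qquad z=\cos\theta_\gamma\, ,\qquad r=\frac{s'}{s}=1-x\, .
\end{equation}
Because the final state contains dark particles, the signal does not interfere with any SM process.

\subsection{Fixed missing mass}

The tensor in Eq.~(\ref{eq:rho}) is the polarization sum of a vector boson of mass $\sqrt{s'}$. At fixed $s'$ we can thus use the spin-averaged matrix element for producing such a boson together with a photon,
\begin{equation}
\overline{|{\cal M}|^2}=2e^4\epsilon^2C(s')\,\frac{\hat t^2+\hat u^2+2ss'}{\hat t\hat u}\, ,
\end{equation}
where $\hat t,\hat u=-sx(1\mp z)/2$. With $d\sigma/dz=x\overline{|{\cal M}|^2}/32\pi s$, this gives the familiar result~\cite{Boro,Essig}
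\begin{equation}
\label{eq:dsdz}
\frac{d\sigma}{dz}=\epsilon^2C\,\frac{\sigma_0}{x}\left[\frac{2(1+r^2)}{1-z^2}-x^2\right],\quad
\sigma_0=\frac{2\pi\alpha_{\rm em}^2}{s}\, .
\end{equation}
Integrating over $|z|<z_0$ and over the spectrum, we obtain
\begin{equation}
\label{eq:sigma}
\sigma=\epsilon^2\sigma_0\int ds'\,\rho(s')\,C(s')\,F(s'/s)\, ,
\end{equation}
with
\begin{equation}
\label{eq:F}
F(r)=2\Lambda\,\frac{1+r^2}{1-r}-2z_0(1-r)\, ,\quad \Lambda=\ln\frac{1+z_0}{1-z_0}\, .
\end{equation}
Since $\Lambda>z_0$, every coefficient in the expansion
\begin{equation}
\label{eq:series}
F(r)=2(\Lambda-z_0)+2(\Lambda+z_0)\,r+4\Lambda\sum_{n\ge2}r^n
\end{equation}
is positive.

The SM process sought by the experiments has the same angular factor as Eq.~(\ref{eq:dsdz}). With $W$ exchange treated as a contact interaction, its cross section is~\cite{Gaemers,Hirsch}
\begin{align}
\label{eq:nunu}
\sigma_{\nu\bar\nu\gamma}&=\frac{\alpha_{\rm em}G_F^2s}{24\pi^2}\int dx\;r\,F(r)\,A(r)\, ,\nonumber\\
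A&=\frac{N_\nu(g_V^2+g_A^2)}{D^2}+\frac{2(g_V+g_A)}{D}+2\, ,
\end{align}
where $D=1-s'/M_Z^2$, $g_V=-\frac12+2s_W^2$ and $g_A=-\frac12$. At a given photon energy, a dark photon event therefore looks just like a neutrino event. The two signals differ only in their energy spectra.

\subsection{Broad resonance}
\label{sec:broad}

We first take the Breit-Wigner form with an energy-dependent width used in Ref.~\cite{Felix}, for which
\begin{equation}
\label{eq:BW}
\rho(s')=\frac{\cal B}{\pi}\,\frac{ws'}{(s'-M^2)^2+w^2s'^2}\, .
\end{equation}
Suppose that a search accepts all photons with $|z|<z_0$ and $s'_-<s'<s'_+$, and that $M^2$ lies in this interval. Then, for any width,
\begin{equation}
\label{eq:bound}
\sigma\ \ge\ \epsilon^2{\cal B}\,\sigma_0\,F\!\left(\frac{M^2}{s}\right)\frac{2}{\pi}\arctan\frac{d}{w}\, ,
\end{equation}
where
\begin{equation}
\label{eq:d}
d=\min\left\{1-\frac{M^2}{s'_+}\, ,\ \frac{M^2}{s'_-}-1\right\}.
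\end{equation}

To show this, change variables to $u=M^2/s'$, so that
\begin{equation}
\rho\,|ds'|=\frac{\cal B}{\pi}\,\frac{w}{(1-u)^2+w^2}\,\frac{du}{u}\, .
\end{equation}
The interval $|u-1|<d$ lies inside the acceptance. We drop the positive contribution from outside it and use $C\ge1$. Equation~(\ref{eq:sigma}) becomes
\begin{equation}
\label{eq:sym}
\sigma\ge\frac{\epsilon^2{\cal B}\sigma_0}{\pi}\int_0^d\frac{w\,d\xi}{\xi^2+w^2}\,\big[G(1+\xi)+G(1-\xi)\big]\, ,
\end{equation}
with $G(u)=u^{-1}F(M^2/su)$. By Eq.~(\ref{eq:series}), $G$ is a sum of negative powers of $u$ with positive coefficients, so it is decreasing and convex. The bracket in Eq.~(\ref{eq:sym}) is therefore at least $2G(1)$, and Eq.~(\ref{eq:bound}) follows.

The contrast with a di-muon search is now clear. There the area of the peak falls as $1/\Gamma$. Here the signal is counted over a wide window, and broadening matters only when $w$ becomes comparable to $d$.

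Equation~(\ref{eq:BW}) ignores the $\chi\bar\chi$ threshold. Including it multiplies $\Gamma_\chi$ by $\eta(u)=h(v_0u)/h(v_0)$, where $v_0=4m_\chi^2/M^2$. The numerator of $\rho$ is then multiplied by $\eta$, and its denominator by at most $\max(1,\eta^2)$. Thus $\rho$ is at least $\min(\eta,1/\eta)$ times Eq.~(\ref{eq:BW}). For $m_\chi\le M/3$ and $|u-1|\le1/4$ this factor is at least $h(5/9)/h(4/9)=0.935$. In that case Eq.~(\ref{eq:bound}) holds with
\begin{equation}
\label{eq:thr}
\arctan\frac dw\ \to\ 0.935\,\arctan\frac{\min(d,1/4)}{w}\, .
\end{equation}

For an arbitrary $m_\chi<M/2$ we keep only the side $u=1-\xi<1$. The function $h$ is decreasing, because $h^2=1-3v^2/4-v^3/4$. Hence the running width $w(\xi)$, the invisible fraction and $G$ all increase with $\xi$. From $dw/d\xi\ge0$ we have
\begin{equation}
\frac{w(\xi)}{\xi^2+w(\xi)^2}\ \ge\ \frac{d}{d\xi}\arctan\frac{\xi}{w(\xi)}\, .
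\end{equation}
On integrating, the cross section is at least half of Eq.~(\ref{eq:bound}), with $w$ evaluated for massless $\chi$. Within the Breit-Wigner description, the threshold can therefore weaken a limit on $\epsilon\sqrt{\cal B}$ by no more than $\sqrt2$.

\section{Constraints on the dark photon parameters}
\label{sec:Results}

In the production cross section we set $\alpha_{\rm em}^{-1}=137.04$ at both vertices, which slightly underestimates the signal. This gives $\sigma_0=154.9$~pb for ASP and $39.0$~pb for AMY. No event simulation enters our analysis.

{\it ASP.} This search used $110~{\rm pb}^{-1}$ and selected photons with $p_T>0.8$~GeV, $20^\circ<\theta_\gamma<160^\circ$ and $E_\gamma<10$~GeV. It found no anomalous signal and set the limit $N_\nu<7.9$ at 90\% C.L.~\cite{ASP}. We convert this to a cross section with Eq.~(\ref{eq:nunu}), whose prefactor is $1.372$~fb. The integral $\int dx\,rF$ receives $9.21$ from $0.161<x<0.690$, where $z_0=\cos20^\circ$. It receives $7.41$ from $0.0552<x<0.161$, where the $p_T$ cut gives $z_0^2=1-(0.0552/x)^2$. For $N_\nu=7.9$ the factor $A$ stays between $3.0$ and $3.25$, and equals $3.17$ at the mean value $r=0.78$. The limit is thus
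\begin{equation}
\label{eq:ASP}
\sigma_{\rm max}^{\rm ASP}=0.072~{\rm pb}\, .
\end{equation}
Three neutrino species already account for $0.039$~pb. We nevertheless allow the dark photon to supply all of Eq.~(\ref{eq:ASP}). We also count only the signal with $2.34<E_\gamma<10$~GeV, which passes the $p_T$ cut at every accepted angle:
\begin{equation}
z_0=0.940\, ,\quad (s'_-,s'_+)=(261,\,705.3)~{\rm GeV}^2\, .
\end{equation}

{\it AMY.} We use the data of Ref.~\cite{AMY} as tabulated in Refs.~\cite{Tanimoto,Hirsch}. Four runs collected $55$, $91$, $56$ and $99~{\rm pb}^{-1}$ with efficiencies of $44$, $64$, $58$ and $57\%$, for an effective luminosity of $171~{\rm pb}^{-1}$. All required $|z|<0.7$. The first two required $x>0.175$, and the last two $x>0.125$. The corresponding $\nu\bar\nu\gamma$ cross sections quoted by AMY, 34 and 49~fb, predict $7.2$ events, and other backgrounds add $1.7\pm0.3$. Six events were observed.

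To allow for the uncertainty in the prediction, we lower the total background from $8.9$ to $b=8.0$, which weakens the limit. Let $P(\mu)=e^{-\mu}\sum_{k=0}^6\mu^k/k!$. The ${\rm CL}_s$ criterion~\cite{Read} excludes $N$ signal events at 90\% C.L. if $P(b+N)<0.1\,P(b)$. As $P(8.0)=0.313$ and $P(12.7)=0.0308$, we find $N<4.7$, or
\begin{equation}
\label{eq:AMY}
\sigma_{\rm max}^{\rm AMY}=0.0275~{\rm pb}\, .
\end{equation}
We count only the signal with $0.175<x<0.85$, so that we do not rely on photons close to the beam energy:
\begin{equation}
z_0=0.7\, ,\quad (s'_-,s'_+)=(501,\,2756)~{\rm GeV}^2\, .
\end{equation}

{\it Efficiency.} Equations~(\ref{eq:ASP}) and (\ref{eq:AMY}) contain efficiencies averaged over a continuous photon spectrum, and Eq.~(\ref{eq:sigma}) omits radiative corrections. We assume that, within the windows above, these effects together leave at least a fraction
\begin{equation}
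\kappa=0.7
\end{equation}
of the nominal signal. Two estimates motivate this choice.

First, suppose that every event is lost in which additional radiation carries more than a fraction $\Delta$ of the beam energy. The surviving fraction is $(1+3\beta/4)\Delta^\beta$, with $\beta=(2\alpha_{\rm em}/\pi)[\ln(s/m_e^2)-1]\simeq0.10$~\cite{Kuraev}. For all the masses we use, the pole is more than $0.03$ in $x$ from the edges of the window, and $\Delta=0.03$ gives $0.75$. Second, for the AMY cuts with $x>0.175$, Eq.~(\ref{eq:nunu}) gives $5.45~{\rm fb}\times4.32\times1.94\simeq46$~fb, with $A$ again taken at the mean $r$. The collaboration's own value is $0.74$ of this. Part of that difference comes from the $W$ propagator, which does not affect our signal.

Neither estimate determines how the detector efficiency varies with photon energy, so $\kappa$ remains an assumption. All our single-photon limits on $\epsilon$ scale as $(0.7/\kappa)^{1/2}$.

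{\it Limits.} Requiring $\kappa\sigma<\sigma_{\rm max}$ in Eq.~(\ref{eq:bound}) gives our main result,
\begin{equation}
\label{eq:main}
\epsilon^2{\cal B}\ <\ \epsilon_\gamma^2\equiv\frac{K}{F(M^2/s)\,\frac2\pi\arctan(d/w)}\, ,
\end{equation}
where $K=\sigma_{\rm max}/\kappa\sigma_0$ is $6.64\times10^{-4}$ for ASP and $1.007\times10^{-3}$ for AMY. Values are listed in Table~\ref{tab:limits}. Since $\epsilon_\gamma$ increases with $w$, each column also applies to all smaller widths. For $m_\chi\le M/3$ and $w\le1/30$, the threshold correction in Eq.~(\ref{eq:thr}) raises the entries by at most 7\%.

\begin{table}[t]
\caption{The 90\% C.L. upper limit $\epsilon_\gamma$ on $\epsilon\sqrt{\cal B}$ from Eq.~(\ref{eq:main}), with $\kappa=0.7$. The column $w=1/30$ covers $\alpha_D\lesssim0.1$, including $g_\chi=1$, which is the range studied in Ref.~\cite{Felix}. The last column corresponds to $\alpha_D=1/2$.}
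\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $M$ & $F$ & $d$ & \multicolumn{3}{c}{$10^3\,\epsilon_\gamma$}\\
 & (GeV) & & & $w\to0$ & $w=1/30$ & $w=1/6$\\
\hline
ASP & 18 & 11.8 & 0.241 & 7.5 & 7.8 & 9.6\\
    & 20 & 15.2 & 0.433 & 6.6 & 6.8 & 7.5\\
    & 22 & 21.0 & 0.314 & 5.6 & 5.8 & 6.8\\
    & 25 & 41.5 & 0.114 & 4.0 & 4.4 & 6.5\\
    & 26 & 57.9 & 0.042 & 3.4 & 4.5 & 8.6\\
\hline
AMY & 26 & 3.41 & 0.349 & 17.2 & 17.7 & 20.3\\
    & 30 & 4.07 & 0.673 & 15.7 & 16.0 & 17.1\\
    & 35 & 5.33 & 0.556 & 13.8 & 14.0 & 15.2\\
    & 40 & 7.46 & 0.419 & 11.6 & 11.9 & 13.3\\
    & 45 & 11.5 & 0.265 & 9.4 & 9.8 & 11.7\\
    & 50 & 21.2 & 0.093 & 6.9 & 7.8 & 12.1\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $g_\chi=1$ we have ${\cal B}\simeq1$, so the table bounds $\epsilon$ directly. The value $\epsilon=0.04$, at the lower end of the relaxed band of Ref.~\cite{Felix}, is excluded throughout 18--50~GeV. Its signal exceeds the allowed rate by a factor of about 5 at the least favorable mass and about 80 at 25~GeV. With $m_\chi=M/3$, that benchmark has $y=\epsilon^2\alpha_D(m_\chi/M)^4=1.6\times10^{-6}$. At 25~GeV we find $y<2.2\times10^{-8}$, whatever the cosmological abundance of $\chi$. For $g_\chi=0.05$ the improvement is smaller, and the AMY limits are of the same order as the estimate of Ref.~\cite{Felix}.

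Compared with an electroweak bound of $\epsilon\simeq0.025$, the column $w=1/30$ is stronger by a factor of 3--6 in the ASP range and $1.4$--3 in the AMY range. Electroweak limits are usually quoted at 95\% C.L. At that level the AMY limit becomes $N<5.9$, which raises $\epsilon_\gamma$ by 12\%. The gain between 26 and 35~GeV is thus modest and sensitive to $\kappa$. In the ASP range, $\kappa$ would have to be 10--30 times smaller than we assume to remove it. Moreover, additional new physics can cancel a shift in electroweak observables, whereas additional invisible final states only add to the single-photon rate.

{\it Arbitrary dark coupling.} Equation~(\ref{eq:main}) loses its force as ${\cal B}\to0$, but there the di-muon limit returns. If ${\cal B}\ge0.8$, Eq.~(\ref{eq:main}) gives $\epsilon<1.12\,\epsilon_\gamma$. If ${\cal B}<0.8$, then $w<5\Gamma_{\rm SM}/M<0.12\,\epsilon^2$, and the resonance is much narrower than the CMS resolution. Its interference with the Drell-Yan continuum is odd about the pole and, after smearing, is smaller than the peak by a factor of order $w/\epsilon^2$. The usual rescaling by the visible branching fraction~\cite{Ilten} then applies, giving $\epsilon^2(1-{\cal B})<(\epsilon^{\rm CMS})^2$. In either case,
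\begin{equation}
\label{eq:cap}
\epsilon<\max\left\{\sqrt5\,\epsilon^{\rm CMS},\ 1.12\,\epsilon_\gamma\right\}.
\end{equation}
Each parameter point is tested against a single data set, so the confidence level is unchanged. The CMS limit is of order $10^{-3}$~\cite{CMS}, and we need only that it lie below $4\times10^{-3}$. For the line shape of Eq.~(\ref{eq:BW}) and every $g_\chi$ with $w\le1/30$, we obtain
\begin{equation}
\label{eq:all}
\epsilon<
\begin{cases}
0.009\, , & 18\le M\le26~{\rm GeV}\, ,\\
0.020\, , & 26<M\le50~{\rm GeV}\, .
\end{cases}
\end{equation}

{\it Arbitrary line shape.} At large $\alpha_D$, radiation within the dark sector distorts the missing-mass spectrum~\cite{Deng}, and the last column of Table~\ref{tab:limits} is only as reliable as the Breit-Wigner form. Equation~(\ref{eq:sigma}), however, holds to all orders in the dark couplings. Let $S(m_1,m_2)$ be the integral of $\rho$ over $m_1^2<s'<m_2^2$. Since $F$ is increasing, we may replace it by its value at the lower end, which gives
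\begin{align}
\epsilon^2\,S(18~{\rm GeV},26~{\rm GeV})&<5.7\times10^{-5}\, ,\nonumber\\
\epsilon^2\,S(26~{\rm GeV},50~{\rm GeV})&<3.0\times10^{-4}\, .
\end{align}
These limits apply to any dark sector whose particles escape the detector. They do not apply to semi-visible decays~\cite{Abdullahi} that trigger the vetoes.

\section{Conclusion}
\label{sec:Conclusion}

We have derived a lower bound on the single-photon signal of a dark photon of arbitrary width and applied it to the ASP and AMY searches. Subject to the stated assumption on the efficiency, a dark photon with $g_\chi\simeq1$ must satisfy $\epsilon<(4$--$8)\times10^{-3}$ for masses of 18--26~GeV and $\epsilon<(8$--$18)\times10^{-3}$ for 26--50~GeV. These limits improve on the relaxed di-muon bounds for this coupling, and on those from electroweak precision data and LEP. Together with the CMS search, they show that decays to dark matter can relax the limit on $\epsilon$ in this mass range by only about one order of magnitude.

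We claim no improvement below 18~GeV or above 50~GeV. The weakest interval, just above 26~GeV, could be strengthened with the CELLO data taken at PETRA~\cite{CELLO}. The TOPAZ~\cite{TOPAZ} and VENUS~\cite{VENUS} samples would nearly double the TRISTAN exposure, although with larger backgrounds. A fit to the energies of the recorded photons, with energy-dependent efficiencies, would reduce the background at each mass and remove the need to assume a value of $\kappa$.

\begin{thebibliography}{99}

\bibitem{Okun} L.~B.~Okun, Sov. Phys. JETP {\bf 56}, 502 (1982).

\bibitem{Holdom} B.~Holdom, Phys. Lett. B {\bf 166}, 196 (1986).

\bibitem{BaBar14} J.~P.~Lees {\it et al.} (BaBar), Phys. Rev. Lett. {\bf 113}, 201801 (2014).

\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 124}, 041801 (2020).

\bibitem{CMS} A.~M.~Sirunyan {\it et al.} (CMS), Phys. Rev. Lett. {\bf 124}, 131802 (2020), arXiv:1912.04776.

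\bibitem{BaBar17} J.~P.~Lees {\it et al.} (BaBar), Phys. Rev. Lett. {\bf 119}, 131804 (2017).

\bibitem{Alonso} D.~Alonso-Gonz\'alez, D.~Cerde\~no, P.~Foldenauer, and J.~M.~No, arXiv:2507.11376.

\bibitem{Hook} A.~Hook, E.~Izaguirre, and J.~G.~Wacker, Adv. High Energy Phys. {\bf 2011}, 859762 (2011), arXiv:1006.0973.

\bibitem{Curtin} D.~Curtin, R.~Essig, S.~Gori, and J.~Shelton, JHEP {\bf 02}, 157 (2015), arXiv:1412.0018.

\bibitem{Loizos} B.~M.~Loizos, X.~G.~Wang, A.~W.~Thomas, M.~J.~White, and A.~G.~Williams, J. Phys. G {\bf 51}, 075002 (2024).

\bibitem{Roy} A.~Roy, P.~Sanyal, and S.~Scopel, arXiv:2602.18051.

\bibitem{Kribs} G.~D.~Kribs, D.~McKeen, and N.~Raj, Phys. Rev. Lett. {\bf 126}, 011801 (2021).

\bibitem{Thomas} A.~W.~Thomas, X.~G.~Wang, and A.~G.~Williams, Phys. Rev. D {\bf 105}, L031901 (2022).

\bibitem{Fox} P.~J.~Fox, R.~Harnik, J.~Kopp, and Y.~Tsai, Phys. Rev. D {\bf 84}, 014028 (2011).

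\bibitem{Ilten} P.~Ilten, Y.~Soreq, M.~Williams, and W.~Xue, JHEP {\bf 06}, 004 (2018), arXiv:1801.04847.

\bibitem{Felix} J.~R.~Felix, A.~W.~Thomas, and X.~G.~Wang, arXiv:2505.03241.

\bibitem{Boehm} C.~Boehm and P.~Fayet, Nucl. Phys. B {\bf 683}, 219 (2004).

\bibitem{Boro} N.~Borodatchenkova, D.~Choudhury, and M.~Drees, Phys. Rev. Lett. {\bf 96}, 141802 (2006).

\bibitem{Essig} R.~Essig, J.~Mardon, M.~Papucci, T.~Volansky, and Y.-M.~Zhong, JHEP {\bf 11}, 167 (2013), arXiv:1309.5084.

\bibitem{ASP} C.~Hearty {\it et al.} (ASP), Phys. Rev. D {\bf 39}, 3207 (1989).

\bibitem{AMY} Y.~Sugimoto {\it et al.} (AMY), Phys. Lett. B {\bf 369}, 86 (1996).

\bibitem{Grotch} H.~Grotch and R.~W.~Robinett, Z. Phys. C {\bf 39}, 553 (1988).

\bibitem{Tanimoto} N.~Tanimoto, I.~Nakano, and M.~Sakuda, Phys. Lett. B {\bf 478}, 1 (2000), arXiv:hep-ph/0002170.

\bibitem{Hirsch} M.~Hirsch, E.~Nardi, and D.~Restrepo, Phys. Rev. D {\bf 67}, 033005 (2003), arXiv:hep-ph/0210137.

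\bibitem{Masso} E.~Mass\'o and R.~Toldr\`a, Phys. Rev. D {\bf 52}, 1755 (1995), arXiv:hep-ph/9503293.

\bibitem{Gaemers} K.~J.~F.~Gaemers, R.~Gastmans, and F.~M.~Renard, Phys. Rev. D {\bf 19}, 1605 (1979).

\bibitem{Read} A.~L.~Read, J. Phys. G {\bf 28}, 2693 (2002).

\bibitem{Kuraev} E.~A.~Kuraev and V.~S.~Fadin, Sov. J. Nucl. Phys. {\bf 41}, 466 (1985).

\bibitem{Deng} X.~Deng, R.~Ou, Y.~Li, and M.~Zhang, arXiv:2608.12079.

\bibitem{Abdullahi} A.~M.~Abdullahi, M.~Hostert, D.~Massaro, and S.~Pascoli, Phys. Rev. D {\bf 108}, 015032 (2023).

\bibitem{CELLO} H.~J.~Behrend {\it et al.} (CELLO), Phys. Lett. B {\bf 215}, 186 (1988).

\bibitem{TOPAZ} T.~Abe {\it et al.} (TOPAZ), Phys. Lett. B {\bf 361}, 199 (1995).

\bibitem{VENUS} N.~Hosoda {\it et al.} (VENUS), Phys. Lett. B {\bf 331}, 211 (1994).

\end{thebibliography}

\end{document}
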